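\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\P{\mathbb P}
\def\E{\mathbb E}
\def\D{\mathbb D}
\def\e{\varepsilon}
\def\cB{\mathcal B}
\def\cG{\mathcal G}
\def\cN{\mathcal N}
\def\cP{\mathcal P}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}

\begin{document}
\title[Irreducibility of truncated Fekete polynomials]
{Truncated Fekete polynomials of quasi-polynomial conductor are almost surely irreducible}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a polynomial with $d$ completely multiplicative $\pm1$ coefficients is
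irreducible with high probability as soon as the coefficients at the primes are
$(\log d)^C$-wise independent. It follows that $\sum_{n\le d}(\frac np)x^{n-1}$ is
irreducible for almost all primes $p\le f(d)$ whenever $f(d)\ge\exp((\log d)^C)$.
This solves a problem of Varj\'u and Xu in the quasi-polynomial range.
Both results are unconditional.
\end{abstract}
\maketitle

\section{Introduction}

A polynomial of large degree with small integer coefficients is expected to be
irreducible unless it has a visible reason to factor. For independent coefficients this
was proved for many laws in \cite{BSK} and \cite{BSKK}, and in general in \cite{BV}
under the Riemann hypothesis for Dedekind zeta functions. Kogler \cite{Kog} recently
settled the case of $0,1$ coefficients, the conjecture of Odlyzko and Poonen,
unconditionally.

Much less is known about coefficients of arithmetic origin. Min\'a\v c, Nguyen and
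T\^an \cite{MNT} conjectured that the Fekete polynomial $\sum_{n<p}(\frac np)x^n$ is
irreducible once its roots at $0$ and $\pm1$ are removed. As a step in this direction,
Varj\'u and Xu \cite[Problem 1.2]{VX} asked how likely it is that
\[
F_{d,f}(x)=\sum_{n=1}^d\Big(\frac np\Big)x^n
\]
is irreducible apart from linear factors, when $p$ is a uniformly random prime in
$(d,f(d)]$. Assuming the Riemann hypothesis for Dedekind zeta functions, they showed
that this probability is $1-O(d^{-1/2+\e})$ for $f(d)>2^{2\pi(d)}d^4$. Proofs of that
hypothesis have since been announced \cite{OAI}, \cite{Liu}, but this does not affect
the range of $f$. The argument in \cite{VX} compares the Legendre symbols with $\pi(d)$
independent signs, so it needs $\log f(d)\gg d/\log d$.

We show that a power of $\log d$ is enough. Let $X_q$, for primes $q\le d$, be random
signs. They are \emph{$D$-wise independent} if any $D$ or fewer of them are independent
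and uniform. We extend $X$ completely multiplicatively and put
\[
P_d(x)=X_1x+X_2x^2+\ldots+X_dx^d.
\]

\begin{theorem}\label{th:main}
There are absolute constants $c,C>0$ such that if $2\le D\le d$ and the $X_q$ are
$D$-wise independent, then
\[
\P[P_d(x)/x\text{ is irreducible over }\Z]\ge1-CD^{-c}\log d.
\]
\end{theorem}

\begin{corollary}\label{cr:Fekete}
There are absolute constants $c,C>0$ such that for all $d\ge2$ and all $f$ for which
$(d,f(d)]$ contains a prime,
\[
\P[F_{d,f}(x)/x\text{ is irreducible over }\Z]
\ge1-C\big(d^{-c}+(\log f(d))^{-c}\big)\log d.
\]
In particular, this probability tends to $1$ if $f(d)\ge\exp((\log d)^{2/c})$.
\end{corollary}

In terms of the size of $p$, we can thus treat degrees up to $\exp((\log p)^c)$,
whereas \cite{VX} reaches degrees of order $\log p\log\log p$. We use nothing about
$L$-functions beyond the classical zero-free region. Our exponent $c$ is small, so in
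the range covered by \cite{VX} our error term is weaker than theirs. We do not reach
functions $f$ of polynomial growth, nor the conjecture of \cite{MNT}.

\subsection{Outline of the proof}

The proofs in \cite{BV} and \cite{VX} rest on equidistribution modulo primes larger
than $d^2$, which we cannot deduce from limited independence. We study complex zeros
instead.

Suppose that $P_d/x=AB$, and write $A^*$ for the reversal of $A$. Each of $A/A^*$,
$B/B^*$, $AB^*$, $BA^*$ is an integer power series whose modulus on the unit circle is
known. Quotients of this kind underlie the theorem of Smyth \cite{Smy}. The products
go back to Ljunggren \cite{Lju} and are the starting point of \cite{Kog}. The zeros
and poles of these four functions in the unit disc are among the zeros of $P_d/x$ and
of its reversal, and those at distance $1/k$ from the circle are governed by roughly
the first and last $k$ coefficients.

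We first show that one of the four functions has no zero or pole farther than a
negative power of $\log d$ from the circle. At these scales the signs are fully
independent, and we use a counting argument. Functions with few zeros and poles have so
few possible initial segments that a random polynomial is unlikely to share a zero
with any of them.

We then move towards the circle. Write the function as $\prod(1-x^n)^{e_n}$ with
$e_n\in\Z$. Initially, very few $e_n$ are non-zero. An integrality argument in the
spirit of Pisot (see \cite{Sal}) shows that this persists in a slightly longer range,
with a worse bound. The coefficients of $P_d$ have small correlations, and this
restores the original bound, much as incoherence is used in sparse recovery. By
induction, $A$ or $B$ has Mahler measure very close to $1$, and so it is a product of
cyclotomic polynomials by Dobrowolski's theorem \cite{Dob}.

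This second part needs only moment bounds and anti-concentration with polylogarithmic
precision. We obtain these by fixing the signs at most primes, as in \cite{VX}, and we
show that they survive limited independence.

\subsection{Organization of the paper}

Sections \ref{sc:twin} and \ref{sc:arith} collect analytic and arithmetic
preliminaries. The first part of the argument occupies Sections \ref{sc:deep} and
\ref{sc:count}, and the second Sections \ref{sc:circle} and \ref{sc:prop}. The theorem
and the corollary are deduced in Sections \ref{sc:thm} and \ref{sc:cor}.

\subsection{Notation}

Throughout, $L$ is a power of $2$ and
\begin{equation}\label{eq:standing}
\log d\le L,\qquad D=L^\kappa\le d,\qquad K=D^{1/4},\qquad Y=L^{25}.
\end{equation}
Here $\kappa$ is a multiple of $4$. It is fixed after a few other integer exponents
and is large in terms of them, and $L$ is large in terms of $\kappa$. We write $c,C$
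for positive absolute constants, not always the same. \emph{They never depend on these
exponents.}

Expectation for fully independent signs is denoted by $\E_0$. It agrees with $\E$ on
polynomials of degree at most $D$ in the $X_q$. Each $X_n$ has degree at most $2L$.

We put $e(\theta)=e^{2\pi i\theta}$, $r_k=e^{-1/k}$ and $\D_k=\{|z|\le r_k\}$. Circles
carry their uniform probability measure. We write $\|\cdot\|_{s,k}$ for the $L^s$ norm
on $|z|=r_k$, and $\|\cdot\|_s$ for that on $|z|=1$. Two points of the unit disc are
\emph{near} each other if their distance in the hyperbolic metric $2|dz|/(1-|z|^2)$ is
at most $10$.

\section{Twin functions}\label{sc:twin}

We work with the polynomials
\[
F=\sum_{n\le d}X_nx^{n-1},\qquad G=F^*=\sum_{n\le d}X_nx^{d-n},\qquad\Psi=FG.
\]
Their zeros have modulus between $1/2$ and $2$. If $F=AB$ with non-constant
$A,B\in\Z[x]$, we call $A/A^*$ and $AB^*$ \emph{twin functions} of the first and second
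kind respectively. Exchanging $A$ and $B$ gives two more. We write a twin function as
$\phi=Av^{\pm1}$, where $v=A^*$ or $B^*$ divides $G$. It is an integer power series
with constant term $\pm1$. Its zeros and poles in the open unit disc are its
\emph{sources}. We put $R_\phi=-x\phi'/\phi$.

On the unit circle $|AB^*|=|BA^*|=|F|\le d$, and $AB^*\cdot BA^*=\Psi$. Hence
$\phi=P/Q$ with $P=AB^*$ and $Q=G$ or $1$, and
\begin{equation}\label{eq:PQ}
d^{-2}|\Psi|\le|P|,|Q|\le d\quad\text{on the unit disc.}
\end{equation}
We often use two standard facts on the unit disc. A polynomial of degree at most $d$
bounded by $M$ has derivative bounded by $dM$. Two polynomials bounded by $M$ that
agree modulo $x^\ell$ differ by at most $2M|z|^\ell$ at $z$.

\begin{lemma}\label{lm:local}
Let $y\ge1$ and let $P$ be a polynomial bounded by $e^y$ on the unit disc. Let $z$ be
near a point where $|P|\ge e^{-y}$. Put $\delta=1-|z|$, and let $\mathcal Z$ be the
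multiset of zeros of $P$ within $\delta/4$ of $z$. Then $|\mathcal Z|\le Cy$,
\[
|P(z)|\ge e^{-Cy}\prod_{\rho\in\mathcal Z}\frac{|z-\rho|}\delta,\qquad
\Big|\frac{P'}P(z)-\sum_{\rho\in\mathcal Z}\frac1{z-\rho}\Big|\le\frac{Cy}\delta.
\]
Moreover, the sum of $1-|\rho|$ over the zeros with $|\rho|<1$ and
$|\rho-z|\le20\delta$ is at most $Cy\delta$.
\end{lemma}

\begin{proof}
Write $P=e^{y-g}\prod b_\rho$, where $b_\rho(x)=(x-\rho)/(1-\bar\rho x)$, the product
is over the zeros in the open disc, and $\Re g\ge0$. At the given point,
$\Re g\le2y$ and $\sum(1-|b_\rho|^2)\le4y$. Both quantities change by bounded factors
between near points. So $\Re g(z)$, $\delta|g'(z)|$ and
\[
\sum_\rho(1-|b_\rho(z)|^2)=\sum_\rho\frac{(1-|\rho|^2)(1-|z|^2)}{|1-\bar\rho z|^2}
\]
are at most $Cy$. This gives the last claim. For $\rho\in\mathcal Z$ we have
$c|z-\rho|/\delta\le|b_\rho(z)|\le1/4$ and
$|b_\rho'/b_\rho(z)-1/(z-\rho)|\le1/\delta$. For the other zeros $|b_\rho(z)|\ge1/9$,
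so $-\log|b_\rho(z)|$ and $\delta|b_\rho'/b_\rho(z)|$ are at most
$C(1-|b_\rho(z)|^2)$. The remaining claims follow by summing.
\end{proof}

Let $y\ge L$, and let $z$ be near a point where $|\Psi|\ge e^{-y}$. Applying the lemma
to $P$ and $Q$ in \eqref{eq:PQ}, we get
\begin{equation}\label{eq:R}
|R_\phi(z)|\le\frac{Cy}\delta+\sum_\rho\frac1{|z-\rho|},
\end{equation}
where $\rho$ runs over the at most $Cy$ sources within $\delta/4$ of $z$, with
multiplicity.

\section{Arithmetic of the coefficients}\label{sc:arith}

We need primes whose signs affect few coefficients. For the top end of the polynomial
we find them by an argument from the work of Erd\H os and Selfridge \cite{ES}.

\begin{lemma}\label{lm:private}
If $N$ is an integer with $C\le N\le\sqrt d$, then at least $N/(20\log N)$ integers in
$(d-N,d]$ have a prime factor $q>N$ with odd exponent.
\end{lemma}

Such a prime $q$ divides no other integer in $[1,N]\cup(d-N,d]$.

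\begin{proof}
The integers in $(d-N,d]$ have distinct squarefree parts, because two integers
$tm^2>tm'^2>d-N$ differ by more than $2\sqrt{d-N}\ge N$. Suppose the claim fails, and
let $\Pi$ be the product of the squarefree parts that have no prime factor above $N$.
The squarefree numbers have density $1/\zeta(2)$, so
\[
\log\Pi\ge N\log N-\big(\tfrac{21}{20}-\log\zeta(2)+o(1)\big)N\ge N\log N-0.56N.
\]
On the other hand, Legendre's formula for $N!$ and the prime number theorem give
\[
\log\Pi\le\sum_{q\le N}(\lfloor N/q\rfloor+1)\log q
\le N\log N-\Big(\sum_{q\le5}\frac{\log q}{q(q-1)}+o(1)\Big)N.
\]
The last sum exceeds $0.6$, a contradiction.
\end{proof}

\begin{lemma}\label{lm:special}
Let $L^{200}\le k\le dL^{50}$ and $k'=\lfloor\min(kL^{-30},d/10)\rfloor$. Let $\cN$ be
the set of $n\in[1,d]$ with $n\le kL^2$ or $n>d-kL^2$. There are disjoint sets of
primes $\cP_1,\cP_2$, each of size between $kL^{-C}$ and $k$, with the following
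properties.
\begin{enumerate}
\item Each prime in $\cP=\cP_1\cup\cP_2$ divides at most $L^C$ elements of $\cN$, and
no element of $\cN$ is divisible by two of them.
\item Each $q\in\cP$ has odd exponent in some $n_q\in\cN$, where $n_q=q\le k'$ for
$q\in\cP_1$ and $n_q>d-k'$ for $q\in\cP_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each of the two sets there are at least $ck'/L$ primes $q>k'/4$ satisfying (2).
For $\cP_1$ take the primes in $(k'/2,k']$. These also serve for $\cP_2$ if
$k'>2\sqrt d$, and otherwise we use Lemma \ref{lm:private} with
$N=\lfloor k'/2\rfloor$. Each candidate divides at most $L^{54}$ elements of $\cN$, so
choosing it rules out at most $2L^{55}$ primes. We choose greedily, alternating between
the two sets.
\end{proof}

\begin{lemma}\label{lm:moments}
Let $1\le M\le d$, $|c_n|\le1$ and $1\le j\le6$. Then
\[
\E_0\Big|\sum_{n\le M}c_nX_n\Big|^{2j}\le L^CM^j,\qquad
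\E_0\Big\|\sum_{d-M<n\le d}c_nX_nx^n\Big\|_4^4\le L^CM^2.
\]
\end{lemma}

\begin{proof}
The first expectation is at most the number of $2j$-tuples in $[1,M]$ with square
product, hence at most $\sum_{m\le M^j}\tau_{2j}(m^2)\le L^CM^j$.

The second is at most twice the number of triples $(h,n,n')$ with $0\le h<M$ and
$n,n'\in(d-M,d]$ such that $n(n+h)n'(n'+h)$ is a square. The case $h=0$ contributes
$O(M^2)$. Fix $h\ge1$ and $n'$. Then $n(n+h)=tm^2$ for a fixed squarefree $t$, and
$2n+h+2m\sqrt t\in[1,6d]$ has norm $h^2$. If $t=1$, this leaves at most $\tau(h^2)$
values of $n$. If $t>1$, there are at most $\tau(h^2)$ ideals of norm $h^2$ in
$\Q(\sqrt t)$, and each has at most $CL$ generators in $[1,6d]$. We sum over $h$
and $n'$.
\end{proof}

\section{Zeros far from the unit circle}\label{sc:deep}

We call the sequence $X$ \emph{regular} if the following hold.
\begin{itemize}
\item[(R1)] Every point of $\D_K$ is near a point where $|\Psi|\ge\exp(-L^5)$.
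\item[(R2)] Every zero $\rho\in\D_K$ of $F$ satisfies
$|\Psi'(\rho)|=|F'(\rho)G(\rho)|\ge\exp(-L^{17})$.
\end{itemize}

\begin{proposition}\label{pr:regular}
The sequence $X$ is regular with probability at least $1-1/L$.
\end{proposition}

The proof uses the fact that different choices of signs at widely spaced positions give
well separated values.

\begin{lemma}\label{lm:lacunary}
Let $k\ge1$, let $N$ be an integer with $kL^3\le N\le\sqrt D$, and let
$0\ne z\in\D_k$. Then each of the events
\[
|F(z)|\le|z|^{N-N/L^2},\qquad|G(z)|\le|z|^{N-N/L^2}
\]
has probability at most $2^{-N/(kL^2)}$. For $G$ this also holds conditionally on
$X_1,\ldots,X_N$.
\end{lemma}

\begin{proof}
Put $M=N-N/L^2$. Since $|z|^N/(1-|z|)\le|z|^M$, either event implies that the
truncation modulo $x^N$ is at most $2|z|^M$ at $z$. The two truncations involve at most
$D$ primes, whose signs are therefore independent.

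There are at least $cN/L$ exponents $j<N$ whose coefficient involves a prime that
occurs nowhere else in the truncation. For $F$ we use the primes in $(N/2,N]$, and for
$G$ those from Lemma \ref{lm:private}. Among these exponents we select at least
$N/(kL^2)$ that are at most $M-3k$ and at least $3k$ apart, and we fix the signs of all
other primes. Two choices of the selected signs that first differ at $j$ give values at
distance at least $|z|^j\ge e^3|z|^M$. So at most one choice is possible.
\end{proof}

For (R2) we must exclude almost double zeros. For independent coefficients, double
zeros were excluded by a perturbation argument in \cite{MY}.

\begin{proof}[Proof of Proposition \ref{pr:regular}]
On $\D_1$ we have $|F|,|G|\ge2/5$. Choose at most $d$ points in $\D_K\setminus\D_1$
such that every point of this annulus is near one of them. At a chosen point of modulus
$r_k$ we apply Lemma \ref{lm:lacunary} with $N=\lceil kL^4\rceil$. This shows that (R1)
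fails with probability at most $2d\cdot2^{-L^2}$.

Next, we fix a power of two $k<K$ and consider the zeros $\rho$ of $F$ with
$r_k\le|\rho|\le r_{2k}$. Put $\ell=kL^{12}$. By the pigeonhole principle there are
$L^3$ primes $q\in(\ell,3\ell/2]$ that are at least $10k$ apart and lie in an interval
of length $kL^5$. Let $\ell'+1$ be the least of them, and put $\Delta=\sum X_qx^{q-1}$,
summed over these primes. The truncation of $F$ modulo $x^{2\ell}$ is $P+\Delta$, where
$P$ is independent of $\Delta$. We condition on $P$.

Suppose that (R1) holds and $|F'(\rho)|\le|\rho|^{2\ell}$. Then
\[
|P(\rho)+\Delta(\rho)|\le d|\rho|^{2\ell},\qquad|P'(\rho)|\le d^3|\rho|^{\ell'}.
\]
By (R1) and $F(\rho)=0$, we have $|F'|\ge\exp(-L^5)/(2d)$ at some point near $\rho$,
and there $|P'|\ge\exp(-2L^5)$. Lemma \ref{lm:local} applied to $P'$ shows that $P$ has
a critical point $\xi$ with $s=|\xi-\rho|\le\exp(-cL^7)$.

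There is a critical value $t$ of $P$ with $|P(\rho)-t|\le4s|P'(\rho)|$. Indeed, the
local inverse of $P$ is univalent on any disc about $P(\rho)$ free of critical values,
its image omits $\xi$, and Koebe's quarter theorem applies. As
$|\Delta(\xi)-\Delta(\rho)|\le sd^3|\rho|^{\ell'}$, we obtain
\[
|\Delta(\xi)+t|\le\exp(-cL^7)|\xi|^{\ell'}.
\]
Different choices of $\Delta$ differ at $\xi$ by at least $\exp(-2L^5)|\xi|^{\ell'}$.
Hence each pair $(\xi,t)$ allows at most one choice, and our supposition has
probability at most $4\ell^22^{-L^3}$.

We may now assume $|F'(\rho)|\ge\exp(-2L^{12})$. Put $N=kL^{16}$, and let $P$ now be
the truncation of $F$ modulo $x^N$. It has a zero $\rho'$ with
\[
|\rho'-\rho|\le N|P(\rho)/P'(\rho)|\le\exp(3L^{12})|\rho|^N.
\]
If $|G(\rho)|\le|\rho|^N$, then $|G(\rho')|\le|\rho'|^{N-N/L^2}$. We condition on
$X_1,\ldots,X_N$ and apply Lemma \ref{lm:lacunary} to the zeros of $P$ in $\D_{4k}$.
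This bounds the probability by $N2^{-L^{13}}$. Otherwise
$|G(\rho)|\ge\exp(-L^{16})$. Summing over $k$ completes the proof.
\end{proof}

\section{Counting twin functions}\label{sc:count}

This section is devoted to the following result.

\begin{proposition}\label{pr:no-source}
Fix $a\in\Z_{>0}$ and put $k_0=L^a$. If $\kappa$ is large in terms of $a$, then the
following holds with probability at least $1-2/L$. For every factorization $F=AB$, one
of its four twin functions has no source in $\D_{k_0}$.
\end{proposition}

For a polynomial $P$, let $m_k(P)$ be the sum of $\log(r_k/|\rho|)$ over its zeros in
$\D_k$. By Jensen's formula and Parseval's identity,
\begin{equation}\label{eq:mass}
m_k(F),\,m_k(G)\le\tfrac12\log k\qquad(k\ge2).
\end{equation}
Let $Z=k_0^2L^{100}$ and let $J$ be a large absolute constant. We may assume
$Z^{2J}\le K$. For an integer $i\in(J,2J]$ we put
\[
w=Z^{i-1},\qquad N=Z^i/2,\qquad N'=N-Yw,\qquad m=m_w.
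\]
We call $X$ \emph{typical} if it is regular and
\begin{equation}\label{eq:typical}
m_{2N}(\Psi)-m_w(\Psi)\le2\log Z.
\end{equation}
By \eqref{eq:mass}, every regular $X$ is typical for some $i$. We fix $i$ from now on.
In this section the subscripts $0$ and $1$ refer to two realizations of $X$.

\begin{lemma}\label{lm:ratio}
To each typical $X$ we can attach a holomorphic function $O$ on $|z|<r_w$, with
$|O|\le1$ and $|O(0)|\ge Z^{-C}$, so that the following holds. Let $\phi_0,\phi_1$ be
twin functions of typical sequences, and suppose $\phi_1/\phi_0=1+x^\ell U$ with
$U\in\Z[[x]]$ and $Yw\le\ell\le N$. Then $|O_0O_1U|\le Z^2$ almost everywhere on
$|z|=r_w$.
\end{lemma}

\begin{proof}
Let $\cB$ be the Blaschke product for the disc $|z|<r_{2N}$ formed with the zeros of
$\Psi$. For $|z|=r_w$, put $W(z)=\min_{r_w\le t\le1}|\cB(tz)|$, and let $O$ be the
outer function with boundary modulus $W^2$.

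To bound $O(0)$, we rescale $r_{2N}$ to $1$ and consider one zero $\rho$, with
$s=1-|\rho|$. The points $\zeta=tz$ satisfy $1-|\zeta|\asymp1/w$, so
\[
-2\log|b_\rho(\zeta)|\le\log\Big(1+\frac{Cs}{w|\zeta-\rho|^2}\Big).
\]
If $\theta$ is the angle between $\zeta$ and $\rho$, then $|\zeta-\rho|\ge c\theta$,
and $|\zeta-\rho|\ge c(\theta+s+1/w)$ unless $s\asymp1/w$. So $\rho$ contributes at
most $C\min(s,1/w)$ to the mean of $-\log W$. The total is at most
$C(m_{2N}(\Psi)-m_w(\Psi))$, and \eqref{eq:typical} gives $|O(0)|\ge Z^{-C}$.

Put $\Theta=\phi_1/\phi_0$. At $z\in\D_N$, the factor of $\cB$ belonging to $\rho$ is
at most $C|z-\rho|/(1-|z|)$. Hence (R1) and Lemma \ref{lm:local} give
$|\Psi|\ge\exp(-CL^5)|\cB|$ on $\D_N$, and \eqref{eq:R} gives $|\cB R_\phi|\le CL^5N$
on $|z|=r_N$. Using \eqref{eq:PQ} and the Schwarz lemma, we find that on $\D_N$
\begin{equation}\label{eq:two}
|\Theta-1|\le\frac{\exp(CL^5)|z|^\ell}{|\cB_0\cB_1|},\qquad
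\Big|\frac{z\Theta'}\Theta\Big|\le\frac{CL^5N|z|^\ell}{|\cB_0\cB_1|}.
\end{equation}

Let $|z|=r_w$, $\beta=W_0(z)W_1(z)$ and $\e=ZL^6|z|^\ell/\beta$. Note that
$|z|^\ell\le e^{-Y}$. The first bound in \eqref{eq:two} gives $|\Theta(r_wz)-1|\le\e$.
By the second, $\log\Theta$ changes by at most $\e$ on the segment from $r_wz$ to $z$.
If $\e\le1$, it follows that $|\Theta(z)-1|\le5\e$. If $\e>1$, then
$1/\beta\ge e^{Y/2}$, and the first bound gives $|\Theta(z)-1|\le|z|^\ell/\beta^2$. In
both cases $\beta^2|U(z)|\le Z^2$.
\end{proof}

\begin{lemma}\label{lm:count}
Each of the following families of twin functions of typical sequences meets at most
$\exp(N/\sqrt Z)$ residue classes modulo $x^{N'}$.
\begin{enumerate}
\item Those $\phi=Av^{\pm1}$ with $m(A)+m(v)\le0.4\log N$.
\item Those $\phi=A/A^*$ with $m(A^*)\le0.4\log N$ and prescribed $X_1,\ldots,X_N$.
\end{enumerate}
\end{lemma}

\begin{proof}
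Write $\cB[P]$ for the Blaschke product for $|z|<r_w$ formed with the zeros of $P$. Its
modulus at $0$ is $e^{-m(P)}$. For $\phi$ of the first kind, put $\omega^+=O\cB[A]$ and
$\omega^-=O\cB[v]$. For the second kind, put $\omega^+=O\cB[Av]$ and $\omega^-=O$.

We first round $\omega^-$. Choose $\e_1,\ldots,\e_{w-1}$ successively, of modulus at
most $1/w$, so that
\[
\tilde\omega=\frac{\omega^-}{\omega^-(0)}\Big(1+\sum\e_jx^j\Big)\bmod x^w
\]
has coefficients in $w^{-1}\Z[\sqrt{-1}]$. As $|\omega^-(0)|\ge1/N$, these coefficients
are $O(N)$. The \emph{label} of $\phi$ consists of its kind, $\lfloor m(v)\rfloor$,
$\tilde\omega$ and $\phi\bmod x^{Yw}$. By \eqref{eq:PQ}, there are at most
$\exp(CLYw)$ labels.

Fix a label and the class of $\phi$ modulo $x^\ell$, where $Yw\le\ell\le N'-w$. We
count the possible classes modulo $x^{\ell+w}$. Fix one member $\phi_0$ of the family
with these data, let $\phi_1$ be any other, and define $U$ as in Lemma \ref{lm:ratio}.

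In case (1), $\omega_0^+\omega_1^-U$ is holomorphic and bounded by $Z^2$ on $|z|<r_w$,
and $|\omega_0^+(0)\omega_1^-(0)|\ge Z^{-C}N^{-0.4}$. It follows that the first $w$
coefficients of $HU$ have $\ell^2$ norm at most
\[
S=Z^CN^{0.4},
\]
where $H=\tilde\omega\,\omega_0^+/\omega_0^+(0)$. The series $H$ has constant term $1$
and does not depend on $\phi_1$.

In case (2), the same holds with $O_0$ in place of $\omega_0^+$. To see this, it is
enough to show that the poles of $O_0\omega_1^-U$ make a negligible contribution to
Cauchy's formula for its first $w$ coefficients. Such a pole is a zero $\rho\in\D_w$ of
$A_0$. Write $\phi=F/T$ with $T=BA^*$. By (R2), $|T_0(\rho)|$ and $|F_0'(\rho)|$ are at
least $d^{-2}\exp(-L^{17})$. Since $T_1\equiv T_0\bmod x^\ell$, we have
$|T_1(\rho)|\ge|T_0(\rho)|/2$. Since $F_1\equiv F_0\bmod x^N$, we have
$|F_1(\rho)|\le2d|\rho|^N$. Now $\phi_1/\phi_0=F_1T_0/(F_0T_1)$, so the pole is simple,
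and it contributes at most
\[
\exp(2L^{17})|\rho|^{N-\ell-w}\le e^{-Y/2}
\]
to each coefficient, as required.

Round the real parts of the first $w$ coefficients of $HU$ to the nearest integers,
rounding halves up. The result determines $U\bmod x^w$, because $U\in\Z[[x]]$ and
$H(0)=1$. It is an integer vector of $\ell^1$ norm at most $4S^2$, so it has at most
$(2w+1)^{4S^2}$ possible values. We apply this for the fewer than $Z$ multiples $\ell$
of $w$. The logarithm of the total number of classes is at most
$CLYw+Z^CN^{0.8}\log N$, which is less than $N/\sqrt Z$ if $J$ is large.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:no-source}]
Suppose that $X$ is typical and $F=AB$ with both $m(A^*)$ and $m(B^*)$ at most
$0.4\log N$. We have $F/G=(A/A^*)(B/B^*)$. By Lemma \ref{lm:count}(2), $G\bmod x^{N'}$
lies in a set of size $\exp(2N/\sqrt Z)$ determined by $X_1,\ldots,X_N$. By Lemma
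\ref{lm:private}, each of its values has conditional probability at most $2^{-N/L^2}$.
So this situation has probability less than $L^{-2}$.

Outside this event, \eqref{eq:mass} shows that one of $m(A^*),m(B^*)$ is at most
$0.1\log N$. Also one of $m(A),m(B)$ is at most $0.25\log N$. Thus one of the four twin
functions belongs to family (1) of Lemma \ref{lm:count}. It remains to show that a
member of this family is unlikely to have a source in $\D_{k_0}$.

Split the family according to the kind and the class modulo $x^{N'}$. In each part
where this is possible, fix a member $\phi_0$ with a source $\rho\in\D_{k_0}$. We claim
that every member $\phi_1$ of that part satisfies
\begin{equation}\label{eq:shared}
|\Psi_1(\rho)|\le e^Y|\rho|^{N'}\le|\rho|^{N/2}.
\end{equation}
For the second kind, $|\Psi_1(\rho)|\le d|\phi_1(\rho)|\le2d^2|\rho|^{N'}$. For the
first kind we use
\[
F_1G_0\equiv(B_1A_1^*)(A_0B_0^*),\qquad
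F_0G_1\equiv(B_0A_0^*)(A_1B_1^*)\pmod{x^{N'}}.
\]
If $A_0(\rho)=0$, then $|F_1(\rho)G_0(\rho)|\le2d^2|\rho|^{N'}$, and (R2) bounds
$|G_0(\rho)|$ from below. If $A_0^*(\rho)=0$, then
$|F_0(\rho)G_1(\rho)|\le2d^2|\rho|^{N'}$. Here $G_0(\rho)=0$, so by (R2) the zeros of
$F_0$ are at distance at least $\exp(-2L^{17})$ from $\rho$. Then (R1) and Lemma
\ref{lm:local} give $|F_0(\rho)|\ge\exp(-L^{23})$. This proves \eqref{eq:shared}.

By Lemma \ref{lm:lacunary} with $N/4$ in place of $N$, the event
$|\Psi(\rho)|\le|\rho|^{N/2}$ has probability at most $2\cdot2^{-N/(4k_0L^2)}$. There
are at most $2\exp(N/\sqrt Z)$ parts, so the total is less than $L^{-2}$. We sum over
$i$ and use Proposition \ref{pr:regular}.
\end{proof}

\section{Estimates near the unit circle}\label{sc:circle}

We turn to the scales at which the relevant signs are no longer fully independent. From
now on, $\Psi_n$ is the coefficient of $x^n$ in $\Psi$, with $\Psi_n=0$ for $n<0$.

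\begin{proposition}\label{pr:circle}
For every $a\in\Z_{>0}$ there is $a'$ such that if $\kappa$ is large in terms of $a$,
then with probability at least $1-1/L$ the following hold for all powers of two
$k\in[L^{a'},dL^{40}]$.
\begin{itemize}
\item[(S1)] $\|\Psi\|_{3,k}\le L^Ck$.
\item[(S2)] There is a subset $\cG_k$ of the circle $|z|=r_k$, of measure at least
$1-L^{-a}$, such that $|\Psi|\ge1$ on $\cG_k$, $\int_{\cG_k}|\Psi|^{-2}\le L^Ck^{-2}$,
and $\max(|F|,|G|)>1$ at all points near $\cG_k$.
\item[(S3)] There are a number $\gamma\ge L^{-C}k^2$ and a real polynomial
$\Xi=\sum\Xi_jx^j$, with $\deg\Xi\le2kL^{-30}$ and $\|\Xi\|_\infty\le L^2k$, such that
\[
\Big|\sum_j\Psi_{j+h}\Xi_j-\gamma1_{h=0}\Big|\le k^{1.9}\qquad(|h|\le k).
\]
\end{itemize}
\end{proposition}

It matters that $C$ does not depend on $a$. For (S2) we must transfer a characteristic
function to limited independence. Results of this type are known for polynomials of
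bounded degree, see \cite{Kan}. With a fourth moment bound, a short argument gives
polynomial dependence on the degree.

\begin{lemma}\label{lm:fool}
Let $s,M\ge1$ and $0<\e<1$. Let $S$ be a real polynomial of degree at most $s$ in the
signs, with $\E_0S^4\le M^4$ and $|S|\le e^s$. If $D\ge(2sM/\e)^C$, then
$|\E e^{iS}-\E_0e^{iS}|\le\e$.
\end{lemma}

\begin{proof}
Norms in this proof refer to $\E_0$. Let $\lambda=u+i\gamma$ with $\gamma>0$, and put
$h=1/(S-\lambda)$. Let $t=D^{-1/2}$, and let $T$ be the noise operator that multiplies
multilinear monomials of degree $j$ by $e^{-tj}$. Thus $Th(X)$ is the mean of $h(X')$,
where $X'$ arises from $X$ by resampling each sign with probability $1-e^{-t}$. We have
$|h(X)-h(X')|\le\gamma^{-2}|S(X)-S(X')|$, and the mean square of $S(X)-S(X')$ is at
most $2tsM^2$. As $|h|\le1/\gamma$, this gives
\[
\|h-Th\|_4^4\le8tsM^2\gamma^{-6}.
\]
Let $Q$ be the part of $Th$ of degree at most $D/4$, so
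$\|Th-Q\|_2\le e^{-tD/4}/\gamma$. Then
\[
\|1-(S-\lambda)Q\|_2\le\Delta:=(M+|\lambda|)(8tsM^2\gamma^{-6})^{1/4}
+(e^s+|\lambda|)e^{-tD/4}/\gamma.
\]
Both $Q$ and $|1-(S-\lambda)Q|^2$ have degree at most $D$, and
$|h-Q|\le|1-(S-\lambda)Q|/\gamma$. Therefore $|\E h-\E_0h|\le2\Delta/\gamma$.

Now we use the Poisson formula
\[
e^{iS-\gamma}=\frac1\pi\int_\R e^{iu}\Im\frac1{S-u-i\gamma}\,du
\]
with $\gamma=\e/10$. Since $\E S^2=\E_0S^2\le M^2$, the range $|u|>CM/\e$ contributes
at most $\e/10$ to either expectation. On the remaining range we use the bound just
proved.
\end{proof}

\begin{lemma}\label{lm:ball}
Let $\eta$ be a fixed negative power of $L$, and let $L^C\eta^{-4}\le k\le dL^{50}$.
Let $z$ be uniform on $|z|=r_k$ and independent of $X$. If $\kappa$ is large enough,
then for all $s_1,s_2\ge\eta$
\[
\P\big[|F(z)|\le s_1\sqrt k,\ |G(z)|\le s_2\sqrt k\big]\le L^Cs_1^2s_2^2.
\]
\end{lemma}

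\begin{proof}
For $z=r_ke(\theta)$ and $t\in\mathbb C^2$, put
$S=k^{-1/2}\Re(t_1F(z)+t_2G(z))$. Esseen's inequality \cite[Lemma 7.17]{TV} states that
a probability measure $\nu$ on $\R^4$ gives mass at most
$C\eta^4\int_{|t|\le1/\eta}|\hat\nu|$ to any ball of radius $\eta$. So it suffices to
show that for $|t|\le1/\eta$
\begin{equation}\label{eq:char}
\int_0^1|\E e^{iS}|\,d\theta\le\exp(-L^{-C}|t|^2)+C\eta^4.
\end{equation}
We use the notation of Lemma \ref{lm:special}. The terms with $n\notin\cN$ contribute
less than $d^{-10}$ to $S$. By Lemma \ref{lm:moments}, $\E_0S^4\le L^C\eta^{-8}$
outside a set of $\theta$ of measure $\eta^4$. Lemma \ref{lm:fool} with $s=3L$ then
allows us to replace $\E$ by $\E_0$ in \eqref{eq:char}. We also discard the terms with
$n\notin\cN$.

Fix the signs of the primes outside $\cP$. Up to an additive constant, $S$ becomes
$k^{-1/2}\sum_{q\in\cP}X_qc_q$, where
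\[
c_q=\Re\sum_n\pm\alpha_ne(n\theta),\qquad
\alpha_n=t_1r_k^{n-1}e(-\theta)+\bar t_2r_k^{d-n}e(-d\theta),
\]
and $n$ runs over the elements of $\cN$ in which $q$ has odd exponent. Expanding the
square, we write
\[
\sum_qc_q^2=\frac12\sum_q\sum_n|\alpha_n|^2+E(\theta).
\]
If $|t_1|\ge|t_2|$ and $n\le k'$, then
$|\alpha_n|\ge|t_1|(r_k^{n-1}-r_k^{d-n})\ge L^{-C}|t|$. The same final bound holds if
$|t_2|\ge|t_1|$ and $n>d-k'$. So the first term is at least $L^{-C}k|t|^2$.

The error $E$ is the real part of a sum of boundedly many terms
$e(j\theta)E_j(\theta)$. In $E_j$, each $q$ contributes at most $L^C$ exponentials with
coefficients $O(|t|^2)$, and their frequencies are non-zero multiples of $q$ of size at
most $2d$. A given frequency therefore arises from at most $CL$ primes, and
$\int|E|^2\le L^Ck|t|^4$. We conclude that $\sum c_q^2\ge L^{-C}k|t|^2$ outside a set
of $\theta$ of measure $L^C/k\le\eta^4$. As $|c_q|\le L^C|t|\le\sqrt k$, for such
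$\theta$ we have
\[
\prod_q|\cos(c_q/\sqrt k)|\le\exp(-L^{-C}|t|^2).
\]
This proves \eqref{eq:char}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:circle}]
There are $O(L)$ values of $k$, so it is enough to prove each property for one $k$ with
probability $1-O(L^{-3})$. Property (S1) follows from
$\|\Psi\|_{3,k}\le\|F\|_{12,k}\|G\|_{4,k}$, Lemma \ref{lm:moments} with
$M=\min(kL^2,d)$, and Markov's inequality.

For (S2), let $\eta$ be a fixed negative power of $L$, with $k\ge L^C\eta^{-4}$. Let
$\cG_k$ be the set of $z$ on the circle such that $|F(z)|,|G(z)|\ge\eta\sqrt k$ and
$\max(|F|,|G|)>1$ at all points near $z$. Splitting the values of $|F|$ and $|G|$
dyadically, Lemma \ref{lm:ball} gives $\E\int_{\cG_k}|\Psi|^{-2}\le L^Ck^{-2}$.

Let $z$ be uniform on the circle. Since $\|F\|_{2,k},\|G\|_{2,k}\le\sqrt k$, the same
lemma with $\{s_1,s_2\}=\{\eta,\eta^{-1/2}\}$ shows that the first condition defining
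$\cG_k$ fails with probability at most $L^C\eta$. Let $M(z)$ be the supremum of
$(|F|+|G|)/\sqrt k$ on the hyperbolic disc of radius $12$ about $z$. By subharmonicity
$\int M^2\le C$, so $M(z)>\eta^{-1/4}$ has probability at most $C\eta^{1/2}$.

Suppose that $M(z)\le\eta^{-1/4}$ and the second condition fails. By Cauchy's estimate,
$|F|,|G|\le2\eta\sqrt k$ on a set of area $c\eta^{5/2}k^{-2}$ within hyperbolic
distance $11$ of $z$. By Lemma \ref{lm:ball}, applied to radii $r_{k''}$ with
$k''\asymp k$, the expected area of the set of all such points is at most
$L^C\eta^4k^{-2}$. Altogether, $\P[z\notin\cG_k]\le L^C\eta^{1/2}$. Taking $\eta$ small
in terms of $a$, we obtain (S2) from Markov's inequality.

For (S3), we use Lemma \ref{lm:special} and put
\[
\Xi=\Big(\sum_{q\in\cP_1}X_qx^{q-1}\Big)\Big(\sum_{q'\in\cP_2}X_{n_{q'}}x^{d-n_{q'}}\Big),
\qquad\gamma=|\cP_1||\cP_2|.
\]
If $P$ is either factor, then $\|P^L\|_\infty^2\le Lk\|P^L\|_2^2$, and Khintchine's
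inequality gives $\E\|P^L\|_2^2\le(2Lk)^L$. Hence $\|P\|_\infty\le L\sqrt k$ with the
required probability.

The correlation in (S3) equals
\[
\Sigma=\sum_{q,q'}X_qX_{n_{q'}}\Psi_{n(q,q')},\qquad n(q,q')=q-1+d-n_{q'}+h\le2k.
\]
We bound its moments, which we may do with independent signs. Fix the signs outside
$\cP$, and write $\E'$ for the mean over the others. Each $\Psi_n$ with $n\le2k$ has
degree at most $2$ in these, and we write
\[
\Psi_{n(q,q')}=\Psi^{00}+X_q\Psi^{10}+X_{q'}\Psi^{01}+X_qX_{q'}\Psi^{11}
\]
with coefficients free of $X_q$ and $X_{q'}$. Note that $X_{n_{q'}}=\pm X_{q'}$.

In the contribution of $\Psi^{00}$ to $\Sigma$, each monomial arises from boundedly
many pairs $(q,q')$. So this contribution has mean square at most
$Ck\,\E'\sum_{n\le2k}\Psi_n^2$. Each prime affects at most $L^C$ coefficients, so
$|\Psi^{10}|,|\Psi^{01}|\le L^C$. These terms thus contribute a linear form with mean
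square at most $L^Ck^3$.

The terms $\Psi^{11}$ contribute a constant. It is a signed count of the solutions of
\[
u-u'=q-n_{q'}+h,\qquad u,u'\in\cN,
\]
in which one of $u,u'$ is divisible by $q$ and the other by $q'$. The solutions with
$(u,u')=(q,n_{q'})$ give $\gamma1_{h=0}$. There are at most $L^Ck$ others, as we now
check.
\begin{itemize}
\item If $q\mid u$ and $u\ne q$, then for given $(q',u')$ the prime $q$ divides the
fixed non-zero integer $u-q$.
\item If $u=q$ and $u'\ne n_{q'}$, then $q'$ divides $h\ne0$.
\item If $q\mid u'$, then for given $(q',u)$ the prime $q$ divides the fixed positive
integer $u'+q$.
\end{itemize}

Let $\tilde F,\tilde G$ be the truncations modulo $x^{2k+1}$. Then
$\sum_{n\le2k}\Psi_n^2\le\|\tilde F\|_4^2\|\tilde G\|_4^2\le Ck^{3/2}\|\tilde F\|_{10}^2$.
Bonami's inequality \cite[Chapter 9]{OD} gives $\E'P^{10}\le C(\E'P^2)^5$ for
polynomials $P$ of degree at most $4$. Together with Lemma \ref{lm:moments}, this yields
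\[
\E|\Sigma-\gamma1_{h=0}|^{10}\le L^Ck^{17.5}.
\]
So the inequality in (S3) fails for some $h$ with probability at most $L^Ck^{-1/2}$.
\end{proof}

\section{Propagation to the unit circle}\label{sc:prop}

The result of this section is deterministic.

\begin{proposition}\label{pr:prop}
There are absolute constants $a_1,a_2\in\Z_{>0}$ with the following property. Let $k_0$
be a power of two with $L^{a_2}\le k_0\le K$. Suppose that $X$ is regular and satisfies
(S1)--(S3) with $a=a_1$ for all powers of two $k\in[k_0/Y,dL^{40}]$. If a twin function
$\phi=Av^{\pm1}$ has no source in $\D_{k_0}$, then all zeros of $A$ are roots of unity.
\end{proposition}

The next lemma says that a multiplier close to $1$ cannot hide the growth of a series
whose non-zero coefficients stay away from $0$.

\begin{lemma}\label{lm:Pisot}
Let $U=\sum U_jx^j$, where $U_j=0$ or $|U_j|\ge1$ for each $j\le w$. Let $\omega$ be
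holomorphic on $|z|<r_w$ with $|\omega|\le1$. Suppose that $\omega U$ has norm at most
$M$ in the Hardy space $H^{6/5}$ of this disc, where $M\ge1$, and that
$1-|\omega(0)|^2\le(10M)^{-12}$. Then $\sum_{j\le w}|U_j|\le(10M)^6$.
\end{lemma}

\begin{proof}
Rescale the disc to the unit disc, so that $U_j$ becomes $V_j=r_w^jU_j$. By the
Hausdorff--Young inequality, the coefficients of $\omega V$ have $\ell^6$ norm at most
$M$. Also $\|\omega-\omega(0)\|_2\le(10M)^{-6}$. Suppose that
$\sum_{j<n}|U_j|\le(10M)^6$ for some $n\le w$. The coefficients of
$(\omega-\omega(0))V$ up to order $n$ involve only the $V_j$ with $j<n$, so they have
$\ell^2$ norm at most $1$. Hence $|\omega(0)|(\sum_{j\le n}|V_j|^6)^{1/6}\le2M$, and
\[
\sum_{j\le n}|U_j|\le\sum_{j\le n}|U_j|^6\le(10M)^6.
\]
The claim follows by induction.
\end{proof}

We assume the hypotheses of the proposition and put $\mu=L^{-a_1}$. For a power of two
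$k\in[k_0,dL^{40}]$, a dyadic interval $I\subset\R/\Z$ of length $1/k$ is \emph{bad} if
$r_ke(I)$ misses $\cG_k$. A zero $\rho$ of $\Psi$ is \emph{bad} if
$r_k<|\rho|\le r_{2k}$ and $\rho/|\rho|\in e(I)$ for a bad interval $I$ of length
$1/k$. Any other zero in this annulus is within hyperbolic distance $8$ of $\cG_k$.

\begin{lemma}\label{lm:bad}
The sum of $\log(1/|\rho|)$ over the bad zeros is at most $CL^6\mu$.
\end{lemma}

\begin{proof}
The bad intervals have total length at most $CL\mu$. Let $I$ be a maximal one, of length
$1/k$. Over its parent interval, the circle $|z|=r_{k/2}$ contains a point near a point
where $|\Psi|\ge\exp(-L^5)$. This follows from maximality if $k>k_0$, and from (R1) if
$k=k_0$. By the last part of Lemma \ref{lm:local}, the zeros over $I$ with
$r_k<|\rho|<1$ contribute at most $CL^5|I|$. We sum over $I$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:prop}]
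Write
\[
\phi=\pm\prod_{n\ge1}(1-x^n)^{e_n},\qquad R=R_\phi=\sum_{n\ge1}s_nx^n,
\]
so that $e_n\in\Z$ and $s_n=\sum_{j\mid n}je_j$. Let $\Lambda$ be a large fixed power of
$L$. We choose $a_1,a_2$ large in terms of its exponent. We will prove that
\begin{equation}\label{eq:ind}
\sum_{n\le t}s_n^2\le\Lambda^2t^2
\end{equation}
for all integers $1\le t\le dL^{29}$. If $t\le k_0/2$, then (R1) and \eqref{eq:R} give
$|R|\le CL^5t$ on $|z|=r_t$, and \eqref{eq:ind} follows.

Suppose that \eqref{eq:ind} holds for all $t\le\ell$, where $k_0/2\le\ell\le dL^{29}$.
Let $k$ be the power of two in $[4\ell,8\ell)$, and put $w=k/Y$. We extend
\eqref{eq:ind} to $t\le\ell+w/2$ in four steps.

\emph{Step 1: bounds on $|z|=r_k$.} By M\"obius inversion,
$|e_n|\le\sum_{jj'=n}j^{-1}|s_{j'}|/j'$. Since the $e_n$ are integers, \eqref{eq:ind}
gives
\[
\sum_{n\le\ell}|e_n|\le\sum_{n\le\ell}e_n^2
\le CL^2\sum_{n\le\ell}\frac{s_n^2}{n^2}\le C\Lambda^2L^3.
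\]
So $\tilde R=\sum_{n\le\ell}ne_nx^n/(1-x^n)$ is bounded by $C\Lambda^2L^3k$ on $\D_k$.
Put
\[
U=\frac{R-\tilde R}{\ell x^\ell}.
\]
Its coefficients are $U_0=0$ and $U_j=(1+j/\ell)e_{\ell+j}$ for $1\le j\le\ell$.

The function $T=\Psi R$ is a sum of fewer than $2d$ polynomials $\pm x\Psi/(x-\rho)$,
so $|T|\le d^C$ on the unit disc. Let $z\in\cG_k$ and $\delta=1-r_k$. By \eqref{eq:R}
with $y=L$, and the maximum principle for $\Psi/(x-\rho)$,
\[
|T(z)|\le CLk\sup_{|\zeta-z|\le\delta/2}|\Psi(\zeta)|.
\]
By subharmonicity, the $L^3$ norm of this supremum over the circle is at most
$C\|\Psi\|_{3,4k}$. Let $\omega$ be the outer function on $|z|<r_k$ with $\omega(0)>0$
whose modulus is $1$ on $\cG_k$ and $d^{-C}$ elsewhere on the circle. Using (S1), we
get
\begin{equation}\label{eq:omega}
\omega(0)\ge1-CL\mu,\qquad\|\omega T\|_{3,k}\le L^Ck^2,\qquad
\|\omega\Psi U\|_{3,k}\le\Lambda^2L^Ck.
\end{equation}

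\emph{Step 2: every source in $\D_w$ is bad.} Suppose the source $\rho\in\D_w$ is not
bad. As $\rho\notin\D_{k_0}$, it is within hyperbolic distance $8$ of one of the sets
in (S2). Choose a circle about $\rho$ of radius at most $d^{-5}$ that stays at distance
at least $d^{-7}$ from all zeros of $\Psi$. On it, $|\Psi|\ge\exp(-CL^2)$ by Lemma
\ref{lm:local}. The function $\Psi(R-\tilde R)$ is holomorphic and bounded by $d^C$ on
$\D_k$, and it is divisible by $x^\ell$. By the Schwarz lemma it is at most
$d^Ce^{-Y/8}$ on our circle, so $|R-\tilde R|\le1$ there.

By the argument principle, $\phi$ has as many zeros as poles inside the circle. Hence
both $F$ and $G$ vanish inside it, and $|F(\rho)|,|G(\rho)|\le1$. This contradicts (S2).

\emph{Step 3: a weak bound in a longer range.} Since $L^3$ norms of holomorphic
functions increase with the radius, \eqref{eq:omega}, (S2) and H\"older's inequality
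give
\[
\|1_{\cG_w}\omega U\|_{6/5,w}\le\Lambda^2L^C.
\]
On $|z|=r_w$, the function $|U|$ is at most $e^Yd^C$ divided by the distance to the
nearest zero of $\Psi$. Hence $\|\log^+|U|\|_{2,w}\le CY$. Let $\omega'$ be the outer
function on $|z|<r_w$ whose modulus is $1$ on $\cG_w$ and $\min(1,1/|U|)$ elsewhere on
the circle. By the Cauchy--Schwarz inequality, $|\omega'(0)|\ge1-CY\sqrt\mu$. Let $\cB$
be the Blaschke product for this disc formed with the poles of $U$. By Step 2 and Lemma
\ref{lm:bad}, $|\cB(0)|\ge1-CL^6\mu$.

If $a_1$ is large, Lemma \ref{lm:Pisot} applies with the multiplier $\omega\omega'\cB$.
Writing $b=\ell+w$, we conclude that
\begin{equation}\label{eq:weak}
\sum_{n\le b}|s_n|\le b\sum_{n\le b}|e_n|\le(\Lambda L)^Ck.
\end{equation}

\emph{Step 4: recovering the strong bound.} For a power series $P$, let $P^{(b)}$ be
its part of degree at most $b$. We have
\[
T\equiv\omega T+(1-\omega)\Psi R^{(b)}\pmod{x^{b+1}}.
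\]
By \eqref{eq:omega}, $\|1-\omega\|_{6,k}\le C(L\mu)^{1/6}$. With (S1) and
\eqref{eq:weak}, this shows that the last term has norm at most $k^2$ in $L^2(|z|=r_k)$
if $a_1$ is large. Therefore $\|T^{(b)}\|_2\le L^Ck^2$. This bound does not involve
$\Lambda$.

Put $t=\ell+w/2$ and $\sigma^2=\sum_{n\le t}s_n^2$. Take $\Xi$ from (S3), and note that
$\deg\Xi\le w/2$. The inner product of $T^{(b)}$ with $\Xi R^{(t)}$ on the unit circle
is at most $L^Ck^3\sigma$. It also equals
\[
\sum_{n\le t}\sum_{n'\le b}s_ns_{n'}\sum_j\Psi_{j+n-n'}\Xi_j
\ge L^{-C}k^2\sigma^2-(\Lambda L)^Ck^{3.9}.
\]
If $a_2$ is large, the last term is at most $k^4$. It follows that $\sigma\le L^Ck$.
This is at most $\Lambda\ell$ if $\Lambda$ was chosen large enough, and the induction is
complete.

Finally, we apply Step 2 with $\ell=dL^{29}$, so that $w\ge4dL^4$. A zero of $A$ in
$\D_w$ is either a source or a common zero of $F$ and $G$. In the second case it lies
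outside $\D_{k_0}$ by (R2), and it is bad by (S2). So all these zeros are bad. The
extreme coefficients of $A$ are $\pm1$, so its Mahler measure satisfies
\[
\log M(A)=\sum_{A(\rho)=0,\ |\rho|<1}\log\frac1{|\rho|}\le CL^6\mu+\frac dw\le L^{-4}.
\]
By Dobrowolski's theorem \cite{Dob}, an integer polynomial of degree at most $d$ that
has a non-zero root other than a root of unity satisfies $\log M\ge c(\log d)^{-3}$.
This proves the proposition.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sc:thm}

We first show that $F$ vanishes at a root of unity with probability at most $2/L$. If
$F$ vanishes at the primitive $m$th roots of unity, then $m/(CL)\le\varphi(m)\le d$.
Write $F=F_0+F_1$, where $F_1$ consists of the terms belonging to the primes
$q\in(d/2,d]$. Their number is $\nu\ge cd/L$.

Consider
\[
\Sigma=\frac1{\varphi(m)}\sum_\zeta F(\zeta)\overline{F_1(\zeta)},
\]
where $\zeta$ runs over the primitive $m$th roots of unity. For independent signs and
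fixed $F_0$, this is a real quadratic polynomial with mean $\nu$. By Parseval's identity
modulo $m$, its variance is at most
\[
\frac{d+m}{\varphi(m)^2}\sum_\zeta|F_0(\zeta)|^2+\frac{2d(d+m)}{\varphi(m)}.
\]
Bonami's inequality and Lemma \ref{lm:moments} give $\E(\Sigma-\nu)^4\le L^Cd^4/m^2$.
Hence $\P[\Sigma=0]\le L^C/m^2$. So there is a fixed power $M$ of $L$ such that the
orders $m>M$ contribute at most $1/L$.

For $\zeta$ of order $m\le M$, let $S$ be the real or the imaginary part of
$F(\zeta)/\sqrt d$, chosen so that the coefficients of the primes in $(d/2,d]$ have
square sum at least $c/L$. Put $T=ML^3$. For $|t|\le T$ we have
$|\E_0e^{itS}|\le\exp(-ct^2/L)$. By Lemmas \ref{lm:moments} and \ref{lm:fool}, passing
to $\E$ changes this by at most $1/T$. Using the Fej\'er kernel,
\[
\P[S=0]\le\frac1T\int_{-T}^T|\E e^{itS}|\,dt\le\frac{CL}T.
\]
The orders $m\le M$ thus also contribute at most $1/L$.

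Now take $a_1,a_2$ from Proposition \ref{pr:prop}, and $a'$ from Proposition
\ref{pr:circle} with $a=a_1$. Let $k_0$ be a fixed power of $L$ that is at least
$L^{a_2}$ and $YL^{a'}$, and fix $\kappa$ sufficiently large. With probability at least
$1-6/L$, the conclusions of Propositions \ref{pr:regular}, \ref{pr:no-source} and
\ref{pr:circle} hold and $F$ vanishes at no root of unity. In that case $F$ is
irreducible. Otherwise some twin function has no source in $\D_{k_0}$, and Proposition
\ref{pr:prop} shows that $F$ vanishes at a root of unity.

This was proved under \eqref{eq:standing}. For general $D\le d$, let $L$ be the largest
power of two with $L^\kappa\le D$. If $L$ is bounded or $L<\log d$, then the theorem is
trivial with $c=1/\kappa$. Otherwise the signs are $L^\kappa$-wise independent, and $F$
is reducible with probability at most $12D^{-1/\kappa}$.\qed

\section{Proof of Corollary \ref{cr:Fekete}}\label{sc:cor}

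We use the following consequence of the classical zero-free region and the theorem of
Landau and Page, see \cite[Chapters 14 and 20]{Dav}.

\begin{theorem}\label{th:Page}
Let $x$ be sufficiently large. With at most one exception, every non-principal real
primitive character $\chi$ of conductor at most $\exp(\sqrt{\log x})$ satisfies
\[
\Big|\sum_{p\le x}\chi(p)\Big|\le\pi(x)\exp(-c\sqrt{\log x}).
\]
\end{theorem}

\begin{proof}[Proof of Corollary \ref{cr:Fekete}]
Write $f=f(d)$ and $D=\min(d,\lfloor(\log f)^{1/5}\rfloor)$. We may assume that $d$ is
large and $D\ge\log d$, since otherwise the claim is trivial. Let $g$ be the density,
with respect to the uniform measure, of the law of the sign vector
$((\frac qp))_{q\le d}$. For a set $S$ of primes, put $X_S=\prod_{q\in S}X_q$ and
$\hat g(S)=\E_0[gX_S]$.

If $1\le|S|\le D$, then $\hat g(S)$ is the mean, over the primes in $(d,f]$, of a real
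primitive character of conductor at most $4d^D\le\exp(\sqrt{\log f})$. Different sets
give different characters. As the primes up to $d$ are negligible, Theorem
\ref{th:Page} gives $|\hat g(S)|\le\exp(-c\sqrt{\log f})$ with at most one exception
$S_0$.

If there is an exception, let $g_1$ be the average of $g$ and its image under changing
the sign of one prime in $S_0$. Otherwise let $g_1=g$. Then $g\le2g_1$, the exceptional
coefficient disappears, and
\[
\sum_{1\le|S|\le D}|\hat g_1(S)|\le d^D\exp(-c\sqrt{\log f})\le1.
\]
Following \cite{AGM}, we put
\[
g_2=g_1+\sum_{1\le|S|\le D}\big(|\hat g_1(S)|-\hat g_1(S)X_S\big).
\]
Then $g_2\ge g_1$, $\E_0g_2\le2$, and $\hat g_2(S)=0$ for $1\le|S|\le D$. So $g$ is at
most $4$ times the density of a $D$-wise independent law, and the corollary follows
from Theorem \ref{th:main}.
\end{proof}

\end{document}
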